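# Large time behavior of large solutions to the 3D primitive equations with horizontal viscosity and horizontal diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional primitive equations with only horizontal viscosity and horizontal heat diffusion in a horizontally periodic layer. Cao, Li and Titi proved that strong solutions exist globally for $H^2$ data of any size. We show that every such solution converges strongly in $L^q$, for all $q<\infty$, to a single stratified shear flow rotating at the inertial frequency. The limit is the horizontal mean of the data plus a nonlinear correction. No smallness, symmetry or stability is assumed. We also find an absolute constant such that a solution is bounded in $H^2$ for all time if and only if its velocity eventually stays within that distance of the limit in the uniform norm. Finally, for data of any size and sufficiently fast rotation, we prove a uniform $H^2$ bound and exponential convergence, at a rate arbitrarily close to the optimal one.

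**Contents.** 1. Introduction and the main results. 2. Linear estimates. 3. Large time behavior of the primitive equations with arbitrary rotation. 4. Improved estimates and convergence in Sobolev spaces. 5. Large time behavior of the primitive equations with fast rotation. 6. Conclusion and remarks.

## 1. Introduction and the main results

### 1.1. Background and motivation

The primitive equations describe large scale flows in the ocean and the atmosphere. Their mathematical study began with Lions, Temam and Wang [17]. Turbulent mixing in these flows is mostly horizontal, which leads to the system

$$
\begin{cases}
\partial_t v-\Delta v+v\cdot\nabla v+w\,\partial_z v+fv^\perp+\nabla p=0,\\
\partial_t\theta-\Delta\theta+v\cdot\nabla\theta+w\,\partial_z\theta=0,\\
\partial_z p+\theta=0,\qquad \operatorname{div}v+\partial_z w=0,\\
w|_{z=0,1}=0,\qquad (v,\theta)|_{t=0}=(v_0,\theta_0).
\end{cases}\tag{1.1}
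$$

Here $(x,z)\in\Omega=\mathbb T^2\times(0,1)$ with $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. **Throughout the paper, $\nabla$, $\operatorname{div}$ and $\Delta$ act only on the horizontal variable $x$.** The unknowns are the horizontal velocity $v=(v_1,v_2)$, the vertical velocity $w$, the pressure $p$ and the temperature $\theta$. We keep the sign convention of [2], in which larger $\theta$ means heavier fluid. The constant $f\in\mathbb R$ is the Coriolis parameter, and $v^\perp=(-v_2,v_1)$.

We group the earlier work by the dissipation that is present.

(i) *Full viscosity.* Cao and Titi [4] proved global well-posedness with full heat diffusion, and Ju [14] constructed the global attractor. For the velocity equations, Hieber and Kashiwabara [11] obtained exponential decay over a no-slip bottom. Kashiwabara [15] recently proved time-independent $H^1$ bounds with stress-free walls as well. For a variable density version without diffusion, Fan, Luo, Mao and Wang [8] showed that small perturbations of a stable stratification relax to a stratified state.

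(ii) *No horizontal viscosity.* Inviscid solutions may blow up [1]. Fast rotation prolongs the lifespan of suitably prepared analytic solutions, both without viscosity [10] and with vertical viscosity [16].

(iii) *Only horizontal viscosity.* Cao, Li and Titi [2] proved that (1.1) is globally well posed in $H^2$, and they lowered the regularity of the data in [3]. Hussein, Saal and Wrona [13] treated no-slip lateral walls and small time-periodic forces. These arguments use logarithmic Sobolev and Gronwall inequalities, and the bounds they give are at least double exponential. Tan and Liu [19] studied the large time behavior under smallness assumptions on the data; see the account in [15]. For the related 2D Boussinesq system with horizontal dissipation, Dong, Wu, Xu and Zhu [7] determined the behavior of small perturbations of hydrostatic balance.

To our knowledge, it has remained open whether large solutions of (1.1) converge as $t\to\infty$. The candidates for the limit are easy to list. Let $R_s$ be the rotation of $\mathbb R^2$ through the angle $s$. For arbitrary profiles $U$ and $\Theta$,

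$$
v=R_{-ft}U(z),\qquad w=0,\qquad \theta=\Theta(z)\tag{1.2}
$$

is a solution that dissipates no energy.

There are two obstacles. First, the family (1.2) is infinite dimensional and contains linearly unstable states. For example, the linearization at $U=0$, $\Theta=az$ has the eigenvalue $\sqrt{4a-f^2}-4\pi^2$. Second, there is no smoothing in $z$, and the known estimates give no compactness of the orbit. They allow a solution to form ever thinner layers and to have no strong limit point.

### 1.2. The main results

Write $u=(v,\theta)$. We call $u$ a *global strong solution* if it satisfies (1.1) almost everywhere and, for every finite $T$,

$$
u\in L^\infty(0,T;H^2)\cap C([0,T];H^1),\qquad \nabla u\in L^2(0,T;H^2),\qquad \partial_tu\in L^2(0,T;H^1).\tag{1.3}
$$

By [2, Theorem 1.1], such a solution exists for every $u_0\in H^2(\Omega)$ satisfying

$$
\operatorname{div}\int_0^1v_0\,dz=0,\qquad \partial_zv_0|_{z=0,1}=0,\qquad \theta_0|_{z=0}=1,\qquad \theta_0|_{z=1}=0,
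$$

and it is unique among the solutions with these wall conditions. Our proofs use only (1.1) and (1.3).

The first theorem answers the convergence question for all data and all rates of rotation. A bar denotes the mean over $\mathbb T^2$.

**Theorem 1.1.** *Let $f\in\mathbb R$, let $u$ be a global strong solution of (1.1), and set $Y=(R_{ft}v,\theta)$.*

(1) *For every $2\le q<\infty$,*

$$
\sup_{t\ge0}\|u(t)\|_{L^q}+\int_0^\infty\|\nabla u\|_{L^2}^2\,dt\le C\big(q,f,\|u_0\|_{L^\infty}\big).
$$

(2) *There are profiles $U(z)$ and $\Theta(z)$ such that*

$$
\lim_{t\to\infty}\|Y(t)-(U,\Theta)\|_{L^q(\Omega)}=0\qquad\text{for all }2\le q<\infty.\tag{1.4}
$$

*They are given by*

$$
(U,\Theta)=\overline{u_0}-\partial_z\int_0^\infty\overline{wY}\,dt,\tag{1.5}
$$

*where the integral converges absolutely in $L^2(0,1)$.*

**Remark 1.2.**

(1) Because the convergence is strong, the energy balances remain exact at $t=\infty$:

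$$
\tfrac12\|U\|_{L^2}^2+\int_\Omega z\Theta+\int_0^\infty\|\nabla v\|_{L^2}^2\,dt=\tfrac12\|v_0\|_{L^2}^2+\int_\Omega z\theta_0,
$$

$$
\|\Theta\|_{L^2}^2+2\int_0^\infty\|\nabla\theta\|_{L^2}^2\,dt=\|\theta_0\|_{L^2}^2.
$$

Thus no energy is lost to infinitely thin layers.

(2) A correction by a time-integrated vertical flux, as in (1.5), also appears in Fujii's profile [9] for small solutions of the anisotropic Navier–Stokes equations in $\mathbb R^3$.

The second theorem characterizes the solutions whose Sobolev norms stay bounded. The criterion involves neither derivatives nor the temperature.

**Theorem 1.3.** *There is an absolute constant $\varepsilon_*>0$ such that, for every $f\in\mathbb R$ and every global strong solution, the following are equivalent.*

(1) $\displaystyle\limsup_{t\to\infty}\|R_{ft}v(t)-U\|_{L^\infty}<\varepsilon_*$.

(2) $\displaystyle\sup_{t\ge0}\|u(t)\|_{H^2}<\infty$.

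(3) *One has $u\in L^\infty(0,\infty;H^2)$ and $\nabla u\in L^2(0,\infty;H^2)$, and $Y(t)\to(U,\Theta)$ in $H^s(\Omega)$ for all $s<2$.*

The last theorem verifies these conditions for data of any size when the rotation is fast, and supplies a rate.

**Theorem 1.4.** *Let $M>0$ and $0<\lambda<4\pi^2$. There are constants $f_*$ and $C$, depending only on $M$ and $\lambda$, with the following property. If $|f|\ge f_*$ and $u$ is a global strong solution with $\|u_0\|_{H^2}\le M$, then*

$$
\sup_{t\ge0}\|u(t)\|_{H^2}^2+\int_0^\infty\|\nabla u\|_{H^2}^2\,dt\le C,\tag{1.6}
$$

$$
\|Y(t)-(U,\Theta)\|_{H^s}\le Ce^{-\lambda(1-s/2)t}\qquad(t\ge0,\ 0\le s\le2).\tag{1.7}
$$

**Remark 1.5.**

(1) The data need not be well prepared. They may contain strong shear and unstable stratification.

(2) The number $4\pi^2$ cannot be increased. Indeed, $v=e^{-4\pi^2t}(0,\sin2\pi x_1)$, $w=0$, $\theta=1-z$ solves (1.1) for every $f$.

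The proofs have four steps.

- We subtract horizontal means, as is done for small data in [7], so that the error terms become quadratic in quantities that are square integrable in time. Combined with the pressure estimates of [2, 15], this gives time-independent $L^q$ bounds.
- We bound the flux of energy through each vertical scale by one integrable function of time. This allows us to exchange the small scale limit with the limit $t\to\infty$, and it replaces compactness of the orbit. The flux is a commutator of the type used by DiPerna and Lions [6] and by Constantin, E and Titi [5]. The new point is its integrability on the whole half-line.
- We reduce the $H^2$ bound to a bound on $\partial_zv$, and we estimate $\partial_zv$ with a weight that depends on $v$. Such weights are classical for elliptic systems with small oscillation [12]. Here they are combined with a weighted Poincaré inequality.
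- For fast rotation we remove the stretching term by a normal form, following the filtering method of Schochet [18]. The splitting into barotropic and baroclinic parts is the one used in [4, 10, 16]. The remainders are again integrable for all time.

Section 2 contains the linear tools. Theorems 1.1, 1.3 and 1.4 are proved in Sections 3, 4 and 5, respectively. Section 6 records what remains open.

**Notations.** We set

$$
\bar g=\int_{\mathbb T^2}g\,dx,\qquad \tilde g=g-\bar g,\qquad \langle g\rangle=\int_0^1g\,dz,\qquad g_z=\partial_zg.
$$

The norms of $L^2(\Omega)$ and $L^q(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_q$. An integral without a domain is taken over $\Omega$. We write $L^r_zL^q_x=L^r(0,1;L^q(\mathbb T^2))$ and $H^m_zL^q_x=H^m(0,1;L^q(\mathbb T^2))$, while $H^s$ is the usual Sobolev space in all three variables. The constant $C$ may change from line to line.

## 2. Linear estimates

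### 2.1. Preliminary inequalities

**Lemma 2.1.** *The following inequalities hold whenever their right-hand sides are finite.*

(1) *One has $2\pi\|\tilde g\|\le\|\nabla g\|$ and*

$$
\|g\|_{L^\infty_zL^2_x}^2\le\|g\|^2+2\|g\|\|g_z\|,\qquad
\|g\|_{L^2_zL^4_x}^2\le C\|g\|\big(\|g\|+\|\nabla g\|\big).
$$

(2) *For $q=2,4$,*

$$
\|g\|_{L^\infty_zL^q_x}\le C\|g\|_{H^1_zL^q_x},\qquad
\|gh\|_{H^1_zL^{q/2}_x}\le C\|g\|_{H^1_zL^q_x}\|h\|_{H^1_zL^q_x}.
$$

(3) *If $\bar a=0$, then*

$$
\Big|\int abc\Big|\le C\int_0^1\|a\|_{L^2_x}\Big(\|\nabla b\|_{L^2_x}\|c\|_{L^2_x}+\|b\|_{L^2_x}\|\nabla c\|_{L^2_x}\Big)dz.\tag{2.1}
$$

*Proof.* Items (1) and (2) follow from the Poincaré and Ladyzhenskaya inequalities on $\mathbb T^2$, Hölder's inequality and the fundamental theorem of calculus in $z$. For (3), replace $bc$ by $\widetilde{bc}$ and use the Sobolev inequality $\|\tilde h\|_{L^2(\mathbb T^2)}\le C\|\nabla h\|_{L^1(\mathbb T^2)}$. $\square$

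### 2.2. Convergence for a linear equation

The next lemma is the source of strong convergence. It requires no bound on $g_z$ as $t\to\infty$.

**Lemma 2.2.** *Let $\Omega_\infty=(0,\infty)\times\Omega$. Suppose that $w,w_z\in L^2(\Omega_\infty)$, $w|_{z=0,1}=0$ and $\bar w=0$. Let $g\in L^\infty(\Omega_\infty)$ belong to $H^1((0,T)\times\Omega)$ for every finite $T$, and assume that*

$$
\partial_tg+\partial_z(wg)=\operatorname{div}F+G,\qquad \nabla g,\,F\in L^2(\Omega_\infty),\qquad G\in L^1(\Omega_\infty).\tag{2.2}
$$

*Then $g(t)$ converges in $L^2(\Omega)$, as $t\to\infty$, to a function of $z$ alone.*

*Proof.* Extend $g,F,G$ evenly and $w$ oddly in $z$, with period $2$. Since $w$ vanishes on the walls, (2.2) holds on the doubled domain. In this proof, norms and integrals refer to that domain.

*Step 1: the flux.* Let $\eta_\delta$ be a standard even, nonnegative mollifier in $z$. Put $g_\delta=\eta_\delta*g$ and $k_\delta=\eta_\delta*\eta_\delta$. Testing (2.2) with $k_\delta*g$ gives

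$$
\frac12\frac d{dt}\|g_\delta\|^2=\int\big(G\,(k_\delta*g)-F\cdot(k_\delta*\nabla g)\big)+\Pi_\delta,\qquad
\Pi_\delta=\int wg\,(k_\delta'*g).
$$

Write $\tau_hg(x,z)=g(x,z-h)$. Since $k_\delta'$ is odd, symmetrization yields

$$
\Pi_\delta=\frac12\int_{\mathbb R}k_\delta'(h)\Big(\int(w-\tau_hw)\,g\,\tau_hg\Big)dh.
$$

The factor $w-\tau_hw$ has zero horizontal mean. We may therefore replace $g\,\tau_hg$ by

$$
g\,\tau_hg-\bar g\,\tau_h\bar g=\tilde g\,\tau_hg+\bar g\,\tau_h\tilde g.
$$

As $\|w-\tau_hw\|\le|h|\,\|w_z\|$, we obtain

$$
|\Pi_\delta|\le\|g\|_\infty\|\tilde g\|\|w_z\|\int_{\mathbb R}|hk_\delta'(h)|\,dh\le C\|g\|_\infty\|\nabla g\|\|w_z\|,
$$

with $C$ independent of $\delta$. Consequently

$$
\Big|\frac d{dt}\|g_\delta\|^2\Big|\le m(t):=C\Big(\|F\|\|\nabla g\|+\|g\|_\infty\big(\|G\|_1+\|\nabla g\|\|w_z\|\big)\Big).\tag{2.3}
$$

The function $m$ belongs to $L^1(0,\infty)$ and does not depend on $\delta$.

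*Step 2: the weak limit.* For every smooth periodic $\phi(z)$,

$$
\frac d{dt}\int\bar g\,\phi=\int\big(w\tilde g\,\phi'+G\phi\big)\in L^1(0,\infty).
$$

Since $g$ is bounded, $\bar g(t)$ converges weakly in $L^2$ to some $g_\infty(z)$. Hence $\eta_\delta*\bar g(t)\to\eta_\delta*g_\infty$ strongly for each fixed $\delta$.

*Step 3: the strong limit.* Since $\nabla g\in L^2(\Omega_\infty)$, there are times $t_n\to\infty$ with $\|\tilde g(t_n)\|\to0$. Then $g_\delta(t_n)\to\eta_\delta*g_\infty$ in $L^2$. Integrate (2.3) from $t$ to $t_n$, let $n\to\infty$, and then let $\delta\to0$. This gives

$$
\|g(t)\|^2\le\|g_\infty\|^2+\int_t^\infty m\,ds.
$$

It follows that

$$
\|g(t)-g_\infty\|^2\le\int_t^\infty m\,ds+2\int\big(g_\infty-\bar g(t)\big)g_\infty\longrightarrow0.\qquad\square
$$

## 3. Large time behavior of the primitive equations with arbitrary rotation

### 3.1. Reformulation of the equations

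Incompressibility and the wall conditions give $\operatorname{div}\langle v\rangle=0$ and

$$
w=-\operatorname{div}\psi,\qquad \psi=\int_0^z\tilde v\,dz'.\tag{3.1}
$$

In particular, $\bar w=0$, $\|w\|\le\sqrt2\,\|\nabla v\|$ and $\|w\|_{H^1_zL^q_x}\le C\|\nabla v\|_{L^2_zL^q_x}$. Set

$$
L=\partial_t+v\cdot\nabla+w\partial_z-\Delta,\qquad V=R_{ft}v.
$$

Then $Y=(V,\theta)$ satisfies

$$
LV=-R_{ft}\nabla\tilde p,\qquad L\theta=0,\qquad \partial_t\bar Y=-\partial_z\overline{wY}.\tag{3.2}
$$

The hydrostatic law and the vertical mean of the momentum equation determine $\tilde p$:

$$
\tilde p=p_s-\int_0^z\tilde\theta\,dz'+\Big\langle\int_0^z\tilde\theta\,dz'\Big\rangle,\qquad
-\Delta p_s=\operatorname{div}\operatorname{div}\langle v\otimes v\rangle+f\operatorname{div}\langle\tilde v\rangle^\perp,\tag{3.3}
$$

where $p_s=p_s(t,x)$ has mean zero.

In Sections 4 and 5 we shall also use a form without pressure. Split $v$ into its barotropic and baroclinic parts,

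$$
v^b=\langle\tilde v\rangle,\qquad v^c=v-v^b.
$$

Let $\mathbb Pv=v-\nabla\Delta^{-1}\operatorname{div}\langle v\rangle$. This is an orthogonal projection in $L^2$. It commutes with $\nabla$, preserves horizontal means and satisfies $\partial_z\mathbb P=\partial_z$.

The field $(v^b)^\perp$ is a horizontal gradient and $\langle v^c\rangle$ is constant, so $\mathbb P(v^\perp)=(v^c)^\perp$. With

$$
N=(N_v,N_\theta)=v\cdot\nabla u+wu_z,
$$

system (1.1) becomes

$$
\partial_tu+f\mathcal Ju=\Delta u-\mathcal M,\tag{3.4}
$$

where

$$
\mathcal Ju=\big((v^c)^\perp,0\big),\qquad
\mathcal M=\Big(\mathbb P\Big(N_v-\nabla\int_0^z\theta\,dz'\Big),\,N_\theta\Big).
$$

The operator $\mathcal J$ is skew-symmetric in $H^k$ and in $H^k_zL^2_x$ for every integer $k\ge0$, and it commutes with $\nabla$.

### 3.2. Uniform estimates in $L^q$

**Lemma 3.1.** *Every global strong solution satisfies*

$$
\|\theta(t)\|_\infty\le\|\theta_0\|_\infty,\qquad \|u(t)\|^2+\int_0^t\|\nabla u\|^2ds\le\|u_0\|^2.\tag{3.5}
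$$

*For $2<q<\infty$ there is $C=C(q,f)$ such that*

$$
1+\|v(t)\|_q^q\le\big(1+\|v_0\|_q^q\big)e^{C\|u_0\|^2}.\tag{3.6}
$$

*Moreover, the function $t\mapsto\|\tilde p(t)\|_{L^\infty_zL^q_x}$ belongs to $L^2(0,\infty)\cap L^\infty(0,\infty)$.*

*Proof.* Testing $L\theta=0$ with $|\theta|^{q-2}\theta$ shows that $\|\theta\|_q$ does not increase. Letting $q\to\infty$ gives the first bound. Since $\int\nabla p\cdot v=\int w\theta$,

$$
\frac12\frac d{dt}\|u\|^2+\|\nabla u\|^2=-\int w\tilde\theta\le\frac{\sqrt2}{2\pi}\|\nabla v\|\|\nabla\theta\|\le\frac12\|\nabla u\|^2.\tag{3.7}
$$

This proves (3.5).

Applying the Calderón–Zygmund and Sobolev inequalities on $\mathbb T^2$ to (3.3), we find

$$
\|\tilde p\|_{L^\infty_zL^q_x}\le C\Big(\big\|\langle\widetilde{v\otimes v}\rangle\big\|_{L^q_x}+\|\tilde v\|+\|\tilde\theta\|_{L^1_zL^q_x}\Big).\tag{3.8}
$$

Let $1/r=1/q+1/2$. By the Sobolev–Poincaré inequality,

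$$
\big\|\langle\widetilde{v\otimes v}\rangle\big\|_{L^q_x}\le C\|\nabla(v\otimes v)\|_r\le C\|v\|_q\|\nabla v\|,\qquad
\|\tilde\theta\|_{L^1_zL^q_x}\le C\|\nabla\theta\|.
$$

Hence

$$
\|\tilde p\|_{L^\infty_zL^q_x}\le C\big(1+\|v\|_q\big)\|\nabla u\|.\tag{3.9}
$$

Now test the momentum equation with $|v|^{q-2}v$. The transport and Coriolis terms vanish, and

$$
\begin{aligned}
\frac1q\frac d{dt}\|v\|_q^q+\int|v|^{q-2}|\nabla v|^2
&\le\int\tilde p\,\operatorname{div}\big(|v|^{q-2}v\big)\\
&\le\int|v|^{q-2}|\nabla v|^2+C\|\tilde p\|_q^2\|v\|_q^{q-2}.
\end{aligned}
$$

By (3.9),

$$
\frac d{dt}\|v\|_q^q\le C\|\nabla u\|^2\big(1+\|v\|_q^q\big).
$$

Gronwall's inequality and (3.5) give (3.6).

Finally, (3.9) and (3.6) show that $\|\tilde p\|_{L^\infty_zL^q_x}$ is square integrable in time. It is bounded because the right-hand side of (3.8) is at most $C(\|v\|_{2q}^2+\|v\|+\|\theta\|_\infty)$. $\square$

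### 3.3. Proof of Theorem 1.1

Item (1) is contained in Lemma 3.1. We have no uniform $L^\infty$ bound on $v$, so we apply Lemma 2.2 to truncations of $Y$.

Fix $\beta\in C_c^\infty(\mathbb R^3)$ and put

$$
g=\beta(Y),\qquad b=R_{-ft}(\partial_1\beta,\partial_2\beta)(Y).
$$

By (3.2) and the chain rule,

$$
Lg=-b\cdot\nabla\tilde p-\sum_{j=1}^2\beta''(Y)[\partial_{x_j}Y,\partial_{x_j}Y].
$$

Since $v\cdot\nabla g+wg_z=\operatorname{div}(\widetilde{vg})+\partial_z(wg)$, the function $g$ satisfies the equation in (2.2) with

$$
F=\nabla g-\widetilde{vg}-\tilde p\,b,\qquad
G=\tilde p\operatorname{div}b-\sum_{j=1}^2\beta''(Y)[\partial_{x_j}Y,\partial_{x_j}Y].
$$

Because $\beta$ has compact support,

$$
|g|+|b|\le C_\beta,\qquad |\nabla g|+|\nabla b|+|\nabla(vg)|\le C_\beta|\nabla u|.
$$

The Poincaré inequality then gives

$$
\|\nabla g\|^2+\|F\|^2+\|G\|_1\le C_\beta\big(\|\nabla u\|^2+\|\tilde p\|^2\big).
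$$

The right-hand side is integrable on $(0,\infty)$ by Lemma 3.1, and so is $\|w_z\|^2=\|\operatorname{div}v\|^2$. By Lemma 2.2, $\beta(Y(t))$ converges in $L^2$ to a function of $z$.

Choose $\chi\in C_c^\infty(\mathbb R^3;[0,1])$ equal to $1$ on the unit ball, and take $\beta(y)=y_i\chi(y/n)$ for $i=1,2,3$. Uniformly in $t$,

$$
\|Y-Y\chi(Y/n)\|\le\frac1n\|Y\|_4^2\le\frac Cn.
$$

Thus $Y(t)$ is Cauchy in $L^2$ as $t\to\infty$, and its limit $(U,\Theta)$ depends only on $z$. Interpolation with the uniform $L^{2q}$ bound proves (1.4).

Lastly, $\overline{wY}=\overline{w\tilde Y}$, so

$$
\|\overline{wY}\|_{L^2(0,1)}\le\|w\|_{L^\infty_zL^2_x}\|\tilde Y\|\le C\|\nabla u\|^2\in L^1(0,\infty).
$$

Integrating the last equation of (3.2) in time yields (1.5). $\square$

## 4. Improved estimates and convergence in Sobolev spaces

### 4.1. Improved estimates

The vertical shear $\omega=v_z$ obeys

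$$
L\omega+f\omega^\perp=(\operatorname{div}v)\omega-\omega\cdot\nabla v+\nabla\theta.\tag{4.1}
$$

Define the stretching term by

$$
B=(\operatorname{div}v)|\omega|^2-(\omega\cdot\nabla v)\cdot\omega,\qquad \mathcal B(u)=\int B.
$$

Testing (4.1) with $\omega$ and using $\int\nabla\theta\cdot\omega=\int\nabla\theta\cdot\tilde\omega$, we get

$$
\frac d{dt}\|\omega\|^2+\|\nabla\omega\|^2\le2\mathcal B(u)+\|\nabla\theta\|^2.\tag{4.2}
$$

We first show that the continuous function

$$
\Phi(t)=\|\omega(t)\|^2+\int_0^t\|\nabla\omega\|^2ds
$$

controls the full $H^2$ norm with no growth in time.

**Proposition 4.1.** *Suppose that $\|u_0\|_{H^2}\le M$ and $\Phi\le A$ on $[0,T]$. Then*

$$
\sup_{0\le t\le T}\|u(t)\|_{H^2}^2+\int_0^T\|\nabla u\|_{H^2}^2\,dt\le C(M,A).
$$

*The constant is independent of $T$ and $f$.*

*Proof.* All constants in this proof depend only on $M$ and $A$. The Coriolis term drops out of every energy identity. Set

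$$
E_m=\|u\|_{H^m_zL^2_x}^2,\qquad D_m=\|\nabla u\|_{H^m_zL^2_x}^2,\qquad S=\|\Delta u\|_{H^1_zL^2_x}^2.
$$

*Step 1: the estimate of $\theta_z$.* The function $d=\|\nabla u\|^2+\|\nabla\omega\|^2$ satisfies $\int_0^Td\,dt\le C$. We have

$$
L\theta_z=(\operatorname{div}v)\theta_z-\omega\cdot\nabla\theta.
$$

Test with $\theta_z$ and apply (2.1), taking for $a$ the factors $\operatorname{div}v$ and $\nabla\theta$. This gives

$$
\begin{aligned}
\frac12\frac d{dt}\|\theta_z\|^2+\|\nabla\theta_z\|^2
\le{}&C\sqrt d\,\|\theta_z\|\|\nabla\theta_z\|\\
&+C\|\nabla\theta\|_{L^\infty_zL^2_x}\big(\sqrt d\,\|\theta_z\|+\|\omega\|\|\nabla\theta_z\|\big).
\end{aligned}
$$

Since $\|\nabla\theta\|_{L^\infty_zL^2_x}^2\le d+2\sqrt d\,\|\nabla\theta_z\|$, Young's inequality yields

$$
\frac d{dt}\|\theta_z\|^2+\|\nabla\theta_z\|^2\le Cd\,\big(1+\|\theta_z\|^2\big).
$$

Therefore $\sup E_1+\int_0^TD_1\,dt\le C$.

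*Step 2: the estimate of $u_{zz}$.* Differentiating twice in $z$ gives

$$
Lu_{zz}+(fv_{zz}^\perp,0)=(\nabla\theta_z,0)-v_{zz}\cdot\nabla u+2(\operatorname{div}v)u_{zz}-2v_z\cdot\nabla u_z+(\operatorname{div}v_z)u_z.
$$

By (1.3), the right-hand side lies in $L^2(0,T;L^2)$ and $w_z\in L^2(0,T;L^\infty)$. As $w$ vanishes on the walls, reflection and Friedrichs' commutator lemma in $z$ justify testing with $u_{zz}$.

The linear term contributes at most $\sqrt{D_1D_2}$, by the Poincaré inequality. To each nonlinear term we apply (2.1), with $a$ the factor that carries a horizontal derivative. For the first two we use $\|\nabla u\|_{L^\infty_zL^2_x}\le C\sqrt{D_1}$. For the last two we use

$$
\|\nabla u_z\|\le\sqrt{D_1},\qquad \|u_z\|_{L^\infty_zL^2_x}\le C\sqrt{E_2},\qquad \|\nabla u_z\|_{L^\infty_zL^2_x}\le C\sqrt{D_2}.
$$

Each nonlinear term is thus bounded by $C\sqrt{D_1E_2D_2}$. Since $D_2=D_1+\|\nabla u_{zz}\|^2$ and $E_2=E_1+\|u_{zz}\|^2$,

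$$
\frac d{dt}\|u_{zz}\|^2+\|\nabla u_{zz}\|^2\le CD_1\big(1+\|u_{zz}\|^2\big).
$$

Therefore $\sup E_2+\int_0^TD_2\,dt\le C$.

*Step 3: one horizontal derivative.* Take the inner product of (3.4) with $-\Delta u$ in $H^1_zL^2_x$ to obtain

$$
\frac d{dt}D_1+S\le\|\mathcal M\|_{H^1_zL^2_x}^2\le C\|N\|_{H^1_zL^2_x}^2+CD_1.
$$

By Lemma 2.1 and (3.1),

$$
\|N\|_{H^1_zL^2_x}^2\le C\|u\|_{H^2_zL^4_x}^2\|\nabla u\|_{H^1_zL^4_x}^2\le C(1+D_2)^{1/2}(D_1S)^{1/2}.
$$

Hence

$$
\frac d{dt}D_1+\frac12S\le CD_2D_1+CD_1.
$$

We apply Gronwall's inequality with coefficient $CD_2$ and with the last term as an integrable source. It gives $\sup D_1+\int_0^TS\,dt\le C$.

*Step 4: two horizontal derivatives.* In the same way,

$$
\frac d{dt}\|\Delta u\|^2+\|\nabla\Delta u\|^2\le\|\nabla\mathcal M\|^2\le C\|\nabla N\|^2+CS.
$$

The terms of $\nabla N$ have the forms $\nabla v\,\nabla u$, $w\nabla u_z$, $v\nabla^2u$ and $\nabla w\,u_z$. Since $E_1$ and $D_1$ are bounded,

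$$
\|\nabla N\|^2\le C\|\nabla u\|_{H^1_zL^4_x}^4+C\|u\|_{H^1_zL^4_x}^2\|\nabla^2u\|_{L^2_zL^4_x}^2\le CS+C\sqrt S\,\|\nabla\Delta u\|.
$$

It follows that $\sup\|\Delta u\|^2+\int_0^T\|\nabla\Delta u\|^2dt\le C$. This completes the proof, because

$$
\|u\|_{H^2}^2\le C\big(E_2+D_1+\|\Delta u\|^2\big),\qquad
\|\nabla u\|_{H^2}^2\le C\big(D_2+S+\|\nabla\Delta u\|^2\big).\qquad\square
$$

### 4.2. Proof of Theorem 1.3

Clearly (3) implies (2). If (2) holds, then Theorem 1.1 and interpolation give convergence in $H^s$ for all $s<2$. Taking $s>3/2$ gives (1). It remains to show that (1) implies $\sup_{t\ge0}\Phi(t)<\infty$, for then (3) follows from Proposition 4.1 and interpolation.

*Step 1: subtracting a smooth shear.* Put $\varepsilon=2\varepsilon_*\le1$, a number to be fixed below. Choose $T$ such that $\|V(t)-U\|_\infty\le\varepsilon_*$ for $t\ge T$, and set

$$
W=\bar V(T)\in H^2(0,1),\qquad y=v-R_{-ft}W.
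$$

For $t\ge T$ we have $|y|\le\varepsilon$, $\tilde y=\tilde v$ and $\nabla y=\nabla v$. By (3.1),

$$
Ly+fy^\perp=\operatorname{div}\Gamma,\qquad \Gamma_{ij}=-\tilde p\,\delta_{ij}+(R_{-ft}W')_i\,\psi_j.\tag{4.3}
$$

The derivative $W'$ is bounded, and $\|\psi\|_{L^\infty_zL^4_x}\le C\min\{\|\nabla v\|,\|v\|_4\}$. Lemma 3.1 therefore shows that

$$
\gamma(t):=\|\Gamma(t)\|_{L^\infty_zL^4_x}\in L^2(T,\infty)\cap L^\infty(T,\infty).\tag{4.4}
$$

For the rest of this proof, $C$, $C_1$ and $C_2$ denote absolute constants, and

$$
X=\big\||\omega|\,|\nabla v|\big\|,\qquad Z=\|\nabla\omega\|.
$$

*Step 2: a weighted Poincaré inequality.* We have the identity

$$
\omega\otimes\tilde v=\widetilde{\omega\otimes y}+\overline{\tilde\omega\otimes y}-\tilde\omega\otimes\bar y.
$$

The Poincaré inequality, applied to $\omega\otimes y$ and to $\omega$, gives

$$
\big\||\omega|\,|\tilde v|\big\|\le X+\varepsilon Z.\tag{4.5}
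$$

In $\mathcal B(u)$, write $\nabla v=\nabla\tilde v$ and integrate by parts. By (4.5),

$$
|\mathcal B(u)|\le C\int|\tilde v||\omega||\nabla\omega|\le C(X+\varepsilon Z)Z.
$$

For small $\varepsilon$, inequality (4.2) becomes

$$
\frac d{dt}\|\omega\|^2+\frac12Z^2\le C_1X^2+\|\nabla\theta\|^2.\tag{4.6}
$$

*Step 3: a weighted energy that dissipates $X^2$.* From (4.3) and (4.1),

$$
L|y|^2=-2|\nabla v|^2+2y\cdot\operatorname{div}\Gamma,\qquad
L|\omega|^2=-2|\nabla\omega|^2+2B+2\omega\cdot\nabla\theta.
$$

Using $L(gh)=gLh+hLg-2\nabla g\cdot\nabla h$ and integrating over $\Omega$, we obtain

$$
\frac d{dt}\int|y|^2|\omega|^2+2X^2\le8\varepsilon XZ+2(\mathcal I_1+\mathcal I_2+\mathcal I_3),
$$

where

$$
\mathcal I_1=\int|y|^2B,\qquad \mathcal I_2=\int|y|^2\omega\cdot\nabla\theta,\qquad \mathcal I_3=\int|\omega|^2y\cdot\operatorname{div}\Gamma.
$$

In $\mathcal I_1$ we move the derivative off $\tilde v$ and use (4.5). In $\mathcal I_2$ we subtract the horizontal mean of $|y|^2\omega$ and use the Poincaré inequality. In $\mathcal I_3$ we integrate by parts. The results are

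$$
|\mathcal I_1|\le C\varepsilon(X+\varepsilon Z)^2,\qquad
|\mathcal I_2|\le C(X+\varepsilon Z)\|\nabla\theta\|,\qquad
|\mathcal I_3|\le C(X+\varepsilon Z)\big\||\Gamma|\,|\omega|\big\|.
$$

By Lemma 2.1,

$$
\big\||\Gamma|\,|\omega|\big\|^2\le C\gamma^2\|\omega\|\big(\|\omega\|+Z\big)\le\varepsilon^2Z^2+C\varepsilon^{-2}(\gamma^2+\gamma^4)\|\omega\|^2.
$$

For small $\varepsilon$, Young's inequality now yields

$$
\frac d{dt}\int|y|^2|\omega|^2+X^2\le C_2\varepsilon^2Z^2+C\|\nabla\theta\|^2+C\varepsilon^{-2}(\gamma^2+\gamma^4)\|\omega\|^2.\tag{4.7}
$$

Fix $\varepsilon$ so that also $C_1C_2\varepsilon^2\le1/4$. Adding $C_1$ times (4.7) to (4.6) gives

$$
\frac d{dt}\int\big(1+C_1|y|^2\big)|\omega|^2+\frac14\|\nabla\omega\|^2\le C\|\nabla\theta\|^2+C(\gamma^2+\gamma^4)\|\omega\|^2.
$$

By (3.5), (4.4) and Gronwall's inequality, $\Phi$ is bounded on $[T,\infty)$. It is bounded on $[0,T]$ by (1.3). $\square$

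## 5. Large time behavior of the primitive equations with fast rotation

### 5.1. Reformulation of the oscillating terms

Write (3.4) as

$$
\partial_tu+f\mathcal Ju=\mathcal N,\qquad \mathcal N=\Delta u-\mathcal M.
$$

The group

$$
e^{s\mathcal J}u=\big(v^b+R_sv^c,\theta\big)
$$

is $2\pi$-periodic. It preserves the constraint $\operatorname{div}\langle v\rangle=0$. It also preserves $\|u\|_{H^k}$ and $\|\nabla u\|_{H^k}$ for integers $k\ge0$, and it preserves $\|\partial_z\bar u\|$.

Let $\mathcal A$ be a finite sum of quadratic and cubic forms, each of which is continuous when any one argument lies in $H^1$ and the others lie in $H^{7/4}$. We call $\mathcal A$ *nonresonant* if

$$
\int_0^{2\pi}\mathcal A(e^{s\mathcal J}u)\,ds=0\qquad\text{whenever }\operatorname{div}\langle v\rangle=0.
$$

In that case we set

$$
\mathcal A^\sharp(u)=\frac1{2\pi}\int_0^{2\pi}s\,\mathcal A(e^{s\mathcal J}u)\,ds.
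$$

**Lemma 5.1.** *If $\mathcal A$ is nonresonant and $f\ne0$, then along a global strong solution*

$$
\mathcal A(u)=-\frac1f\frac d{dt}\mathcal A^\sharp(u)+\frac1f(\mathcal A^\sharp)'(u)\mathcal N.\tag{5.1}
$$

*Proof.* Integration by parts in $s$ gives

$$
(\mathcal A^\sharp)'(u)\mathcal Ju=\frac1{2\pi}\int_0^{2\pi}s\,\frac d{ds}\mathcal A(e^{s\mathcal J}u)\,ds=\mathcal A(u).
$$

By (1.3), $u$ is continuous in $H^{7/4}$ and locally absolutely continuous in $H^1$. The chain rule therefore applies, and (5.1) follows from $\partial_tu=\mathcal N-f\mathcal Ju$. $\square$

### 5.2. Estimates for the oscillating terms

We apply Lemma 5.1 to $\mathcal B$ and to

$$
\mathcal Q(u)=K\int v^c\otimes v^c:\nabla v^b-\int w\big(\bar v_z\cdot v^c+(1+\bar\theta_z)\theta\big).
$$

Here $K\ge1$ will be chosen later, and $w$ is defined from $v$ by (3.1). Both functionals have the required continuity, since $H^{3/4}\subset L^4$.

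**Lemma 5.2.** *The functionals $\mathcal B$ and $\mathcal Q$ are nonresonant. If $\|u\|_{H^2}\le\Lambda$ and $\operatorname{div}\langle v\rangle=0$, then with $C=C(\Lambda)$,*

$$
\begin{gathered}
\|\mathcal M\|\le C\|\nabla u\|^{1/2}\|\Delta u\|^{1/2},\qquad \|\mathcal M\|_{H^1}\le C\|\nabla u\|_{H^2},\\
\|\overline{\mathcal M}\|\le C\|\nabla u\|,\qquad \|\partial_z\overline{\mathcal M}\|\le C,
\end{gathered}\tag{5.2}
$$

$$
|\mathcal B^\sharp(u)|\le C,\qquad |(\mathcal B^\sharp)'(u)\mathcal N|\le C\|\nabla u\|_{H^2}^2,\tag{5.3}
$$

$$
|\mathcal Q^\sharp(u)|\le CK\|\nabla u\|^2,\qquad |(\mathcal Q^\sharp)'(u)\mathcal N|\le CK\|\Delta u\|^2.\tag{5.4}
$$

*Proof.* *Nonresonance.* The functions $\omega$, $w$ and $\bar v_z$ are linear in $v^c$ and do not depend on $v^b$. Hence the second integral in $\mathcal Q$ is odd in $v^c$, and so is the part of $\mathcal B$ that contains $\nabla v^c$. These terms change sign under $s\mapsto s+\pi$, so their averages vanish.

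The remaining terms have the form $\int a\otimes a:\nabla v^b$ with $a=\omega$ or $a=v^c$. The average of $R_sa\otimes R_sa$ over $s$ is $\frac12|a|^2I$. These averages also vanish, because $\operatorname{div}v^b=0$.

*Proof of (5.2).* The linear term $\nabla\int_0^z\theta\,dz'$ satisfies the first two bounds and has zero horizontal mean. It therefore suffices to estimate $N$. We have

$$
\|N\|\le\|v\|_\infty\|\nabla u\|+\|w\|_{L^\infty_zL^4_x}\|u_z\|_{L^2_zL^4_x}\le C\|\nabla u\|_{L^2_zL^4_x},
$$

$$
\|N\|_{H^1}\le C\|v\|_{H^2}\|\nabla u\|_{H^1}+C\|w\|_{H^2}\|u_z\|_{H^1}\le C\|\nabla u\|_{H^2}.
$$

Together with Lemma 2.1, these give the first two bounds. For $j=0,1$,

$$
\|\bar N\|_{H^j(0,1)}\le C\|v\|_{H^1_zL^2_x}\|\nabla u\|_{H^j_zL^2_x}+C\|w\|_{H^1_zL^2_x}\|u_z\|_{H^j_zL^2_x}.
$$

Since $\overline{\mathcal M}=\bar N$, the last two bounds follow.

*Proof of (5.3).* Clearly $|\mathcal B(u)|\le C$. The derivative $\mathcal B'(u)h$ consists of terms of the forms $\int\nabla h\,\omega\,\omega$ and $\int\nabla v\,h_z\,\omega$. Using (2.1) for the first type and Hölder's inequality for the second,

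$$
|\mathcal B'(u)h|\le C\|\nabla h\|\|\omega\|_{L^\infty_zL^2_x}\|\nabla\omega\|+C\|\nabla v\|_\infty\|h_z\|\|\omega\|\le C\|\nabla u\|_{H^2}\|h\|_{H^1}.
$$

The same bounds hold for $\mathcal B^\sharp$, since $e^{s\mathcal J}$ preserves the norms involved. Now take $h=\mathcal N$ and use (5.2).

*Proof of (5.4).* The factors $\nabla v^b$ and $w$ have zero horizontal mean, so the Poincaré inequality applies to the factors that multiply them. This gives

$$
|\mathcal Q(u)|\le CK\|v\|_\infty\|\nabla v\|^2+C\|w\|_{L^\infty_zL^2_x}\big(1+\|\bar u_z\|\big)\|\nabla u\|\le CK\|\nabla u\|^2.
$$

In $\mathcal Q'(u)h$ there are three kinds of terms.

- If $h$ enters through $\bar v_z$ or $\bar\theta_z$, the same argument gives the bound $C\|\nabla u\|^2\|\partial_z\bar h\|$.
- If $h$ enters through an undifferentiated factor $v^c$ or $\theta$, Hölder's inequality gives $CK\|\nabla u\|\|h\|$.
- If $h$ enters through $\nabla v^b$ or $w=-\operatorname{div}\psi$, we integrate by parts in $x$. Since $\|\int_0^z\tilde h\,dz'\|_{L^\infty_zL^2_x}\le\|h\|$, we again get $CK\|\nabla u\|\|h\|$.

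Therefore

$$
|\mathcal Q'(u)h|\le CK\big(\|\nabla u\|\|h\|+\|\nabla u\|^2\|\partial_z\bar h\|\big).
$$

Both estimates pass to $\mathcal Q^\sharp$. By (5.2) and the Poincaré inequality, $\|\nabla u\|+\|\mathcal N\|\le C\|\Delta u\|$ and $\|\partial_z\overline{\mathcal N}\|\le C$. This proves (5.4). $\square$

### 5.3. Proof of Theorem 1.4

*Step 1: the uniform bound.* We use a continuity argument, starting from $\Phi(0)\le M^2$. Suppose that $\Phi\le3M^2$ on $[0,T]$. By Proposition 4.1,

$$
\sup_{0\le t\le T}\|u\|_{H^2}^2+\int_0^T\|\nabla u\|_{H^2}^2\,dt\le\Lambda^2,\qquad \Lambda=\Lambda(M).
$$

By (5.1) and (5.3),

$$
\Big|\int_0^t\mathcal B(u)\,ds\Big|\le\frac{C(M)}{|f|}\qquad(0\le t\le T).
$$

Integrating (4.2) and using (3.5), we find

$$
\Phi(t)\le\|\omega(0)\|^2+\|u_0\|^2+\frac{C(M)}{|f|}\le2M^2,
$$

provided $|f|$ exceeds a number that depends only on $M$. Since $\Phi$ is continuous, this bound holds for all $t$, and (1.6) follows.

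*Step 2: an energy for the oscillating part.* By the last equation of (3.2),

$$
\frac12\frac d{dt}\|\bar u\|^2=\int w\,\bar u_z\cdot u.
$$

Subtracting this from the identity in (3.7) gives

$$
\frac12\frac d{dt}\|\tilde u\|^2+\|\nabla u\|^2=-\int w\big(\bar v_z\cdot v+(1+\bar\theta_z)\theta\big).
$$

Next, test the momentum equation with $v^b$. Since $\operatorname{div}v^b=0$ and $\langle v^c\rangle$ is constant,

$$
\frac12\frac d{dt}\|v^b\|^2+\|\nabla v^b\|^2=\int v^c\otimes v^c:\nabla v^b.
$$

Define

$$
\mathcal E=\|\tilde u\|^2+K\|v^b\|^2,\qquad \mathcal D=\|\nabla u\|^2+K\|\nabla v^b\|^2\ge4\pi^2\mathcal E.
$$

The two identities combine to

$$
\frac12\frac d{dt}\mathcal E+\mathcal D=\mathcal Q(u)-\int w\,\bar v_z\cdot v^b.
$$

By (1.6), the last integral is at most $C\|\nabla v\|\|\nabla v^b\|$ in absolute value. Hence there is $C_3=C_3(M)$ such that

$$
\frac d{dt}\mathcal E+\big(2-C_3K^{-1/2}\big)\mathcal D\le2\mathcal Q(u).\tag{5.5}
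$$

Testing (3.4) with $-\Delta u$ and using the first bound of (5.2), we also obtain

$$
\frac d{dt}\|\nabla u\|^2+\|\Delta u\|^2\le C_4\|\nabla u\|^2,\qquad C_4=C_4(M).\tag{5.6}
$$

*Step 3: exponential decay.* Since $\lambda<4\pi^2$, we can fix $K$ large and $\mu>0$ small, depending only on $M$ and $\lambda$, so that

$$
2-C_3K^{-1/2}-\mu C_4\ge2\lambda\Big(\frac1{4\pi^2}+2\mu\Big).
$$

Set

$$
\mathcal F=\mathcal E+\mu\|\nabla u\|^2+\frac2f\mathcal Q^\sharp(u).
$$

By (5.1) and (5.4)–(5.6),

$$
\frac d{dt}\mathcal F+2\lambda\Big(\frac1{4\pi^2}+2\mu\Big)\mathcal D+\mu\|\Delta u\|^2\le\frac{CK}{|f|}\|\Delta u\|^2.
$$

If $|f|\ge f_*(M,\lambda)$, the right-hand side is absorbed by the left, and (5.4) gives

$$
\frac\mu2\|\nabla u\|^2\le\mathcal F\le\Big(\frac1{4\pi^2}+2\mu\Big)\mathcal D.
$$

Thus $\frac d{dt}\mathcal F+2\lambda\mathcal F\le0$, and

$$
\|\tilde Y(t)\|+\|\nabla u(t)\|\le Ce^{-\lambda t}.
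$$

For the mean, (5.2) gives $\|\partial_t\bar Y\|=\|\overline{\mathcal M}\|\le Ce^{-\lambda t}$. Integrating from $t$ to $\infty$ proves (1.7) for $s=0$. The other cases follow by interpolation with (1.6). $\square$

## 6. Conclusion and remarks

We have determined the large time behavior of (1.1) for data of any size.

- For every $f$, each global strong solution approaches exactly one flow of the form (1.2), strongly in $L^q$ for all finite $q$. The limit differs from the initial horizontal mean by the accumulated vertical flux in (1.5).
- The solution stays bounded in $H^2$ exactly when its velocity converges uniformly. Under fast rotation this always happens, and the convergence is exponential.

We close with the limits of these results.

- For moderate rotation we do not prove that the equivalent conditions of Theorem 1.3 always hold. If they fail for some solution, then its velocity differs from the limit by at least $\varepsilon_*/2$ at arbitrarily late times. By Theorem 1.1, this can happen only on sets whose measure tends to zero. Whether such a solution exists remains open.
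- Theorem 1.1 gives no rate of convergence. Its proof uses no spectral information on the limiting flow.
- Horizontal periodicity is used throughout, by way of the Poincaré inequality. The results do not cover the infinite layer $\mathbb R^2\times(0,1)$.

## References

[1] C. Cao, S. Ibrahim, K. Nakanishi and E. S. Titi, Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics, *Comm. Math. Phys.* 337 (2015), 473–482.

[2] C. Cao, J. Li and E. S. Titi, Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion, *Comm. Pure Appl. Math.* 69 (2016), 1492–1531. Theorem numbers refer to arXiv:1406.1995.

[3] C. Cao, J. Li and E. S. Titi, Strong solutions to the 3D primitive equations with only horizontal dissipation: near $H^1$ initial data, *J. Funct. Anal.* 272 (2017), 4606–4641.

[4] C. Cao and E. S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, *Ann. of Math.* 166 (2007), 245–267.

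[5] P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, *Comm. Math. Phys.* 165 (1994), 207–209.

[6] R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.

[7] B. Dong, J. Wu, X. Xu and N. Zhu, Stability and exponential decay for the 2D anisotropic Boussinesq equations with horizontal dissipation, arXiv:2009.13445.

[8] Y. Fan, F. Luo, Y. Mao and Q. Wang, Asymptotic stability and Rayleigh–Taylor instability of stratified states for the three-dimensional rotating primitive equations with gravity, arXiv:2610.19740.

[9] M. Fujii, Large time behavior of solutions to the 3D anisotropic Navier–Stokes equation, *Nonlinear Anal. Real World Appl.* (2023).

[10] T.-E. Ghoul, S. Ibrahim, Q. Lin and E. S. Titi, On the effect of rotation on the life-span of analytic solutions to the 3D inviscid primitive equations, arXiv:2010.01740.

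[11] M. Hieber and T. Kashiwabara, Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces, *Arch. Ration. Mech. Anal.* 221 (2016), 1077–1115.

[12] S. Hildebrandt and K.-O. Widman, Some regularity results for quasilinear elliptic systems of second order, *Math. Z.* 142 (1975), 67–86.

[13] A. Hussein, M. Saal and M. Wrona, Primitive equations with horizontal viscosity: the initial value and the time-periodic problem for physical boundary conditions, arXiv:1902.03186.

[14] N. Ju, The global attractor for the solutions to the 3D viscous primitive equations, *Discrete Contin. Dyn. Syst.* 17 (2007), 159–179.

[15] T. Kashiwabara, Single exponential $H^1$-upper bounds for the primitive equations, arXiv:2601.09183.

[16] Q. Lin, X. Liu and E. S. Titi, On the effect of fast rotation and vertical viscosity on the lifespan of the 3D primitive equations, arXiv:2203.04922.

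[17] J.-L. Lions, R. Temam and S. Wang, On the equations of the large-scale ocean, *Nonlinearity* 5 (1992), 1007–1053.

[18] S. Schochet, Fast singular limits of hyperbolic PDEs, *J. Differential Equations* 114 (1994), 476–512.

[19] Tan and Liu, Stability and large time behavior of 3D primitive equations with only horizontal viscosity (2026), as cited in [15].
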